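\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{theo}{Theorem}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}
\newtheorem{rmq}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\asum}{\overline{\alpha}}
\newcommand{\amin}{\underline{\alpha}}
\newcommand{\St}{\mathcal{S}^{\kappa}}
\newcommand{\Sinv}{\tilde{\mathcal{S}}^{\kappa}}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the limit theorem for sub-ballistic Random Walks in
Dirichlet Environment in dimension $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and results}
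\subsection{Introduction}

A transient random walk in an iid random environment may have zero speed because it
is held up by traps. On $\Z$, the stable limit laws of this regime go back to Kesten,
Kozlov and Spitzer \cite{KKS}. In higher dimension one still has the renewal
structure of Sznitman and Zerner \cite{SZ}, but the exact tail of the renewal times
is rarely known.

Dirichlet environments (see \cite{Overview} for a survey) are more tractable, because
their law is preserved by time reversal. Sabot discovered this property and combined
it with flows of finite energy to prove transience for $d\geq 3$ \cite{Sabot1}. He
then constructed an absolutely continuous invariant law for the environment seen from
the particle when an explicit exponent $\kappa$ is larger than $1$ \cite{Sabot2}. For
$\kappa\leq 1$, Bouchet \cite{Bouchet} constructed such a law for an accelerated walk
and deduced that, in the presence of a drift, the displacement is
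$n^{\kappa+o(1)}$. The asymptotic direction was identified by Tournier
\cite{Tournier2}. Finally, Poudevigne--Auboiron \cite{Poudevigne} proved the full
limit theorem for $\kappa\leq 1$. The stable fluctuations for $\kappa\in(1,2)$ have
since been obtained by Perrel \cite{Perrel}, under Sznitman's condition $(T)$.

In this paper we give a much shorter proof of the two theorems of \cite{Poudevigne},
with the same hypotheses and the same topologies. We quote only two results on the
model: the time reversal lemma and the asymptotic direction. The argument of
\cite{Poudevigne} also uses the accelerated walk, its stationary law, and
integrability estimates on contracted graphs from \cite{Tournier1,Bouchet}. We replace
all of these by one moment bound in a finite box, which we prove. We also do not split
the time according to whether it is spent in a trap, and no tightness estimate on the
walk is needed. The cases $\kappa<1$ and $\kappa=1$ are treated by the same estimates.

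Several ideas come from earlier work. The computation in Lemma \ref{lem:min} follows
the flow method of \cite{Sabot1,Sabot2,Bouchet}; applying it to a minimum over many
sites removes the need for a max-flow min-cut theorem. Two devices are taken from
\cite{Poudevigne}: the conditioning and the radial change of variables in Lemma
\ref{lem:box}, and the erasure of back and forths in Section \ref{sec:tail}. The
renewal argument of Section \ref{sec:blocks} is that of \cite{SZ}.

\subsection{Definitions and statement of the results}

Let $d\geq 3$, let $e_1,\dots,e_d$ be the canonical basis of $\Z^d$ and put
$e_{i+d}=-e_i$. Fix positive weights $\alpha_1,\dots,\alpha_{2d}$ and write
\[
\alpha(x,x+e_i)=\alpha_i,\qquad \asum=\sum_{i=1}^{2d}\alpha_i,\qquad
\amin=\min_i\alpha_i,\qquad d_\alpha=\sum_{i=1}^{2d}\alpha_ie_i .
\]
Under $\Prob$, the vectors $(\omega(x,x+e_i))_{i\leq 2d}$, $x\in\Z^d$, are independent
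and have the Dirichlet law of parameter $(\alpha_i)$. Given $\omega$, the walk $(Y_n)$
is the Markov chain started at $0$ with transition probabilities $\omega$. Its annealed
law is $\Prob_0$, and $\E$, $\E_0$ are the corresponding expectations. For a finite path
$\sigma$, $\omega_\sigma$ is the product of the transition probabilities along $\sigma$.

Throughout we assume $d_\alpha\neq 0$, and we label the axes so that
$d_\alpha\cdot e_1>0$. The \emph{level} of a vertex $x$ is $x\cdot e_1$, and
\[
H(u)=\inf\{n\geq 0: Y_n\cdot e_1\geq u\},\qquad
\overline Y_n=\max_{k\leq n}Y_k\cdot e_1 .
\]

\begin{defin}
A time $n\geq 0$ is a renewal time if $Y_i\cdot e_1<Y_n\cdot e_1$ for all $i<n$ and
$Y_i\cdot e_1>Y_n\cdot e_1$ for all $i>n$. The renewal times are denoted by
$\tau_1<\tau_2<\cdots$, and $\tau_0=0$.
\end{defin}

\begin{defin}
For an undirected edge $f=\{x,y\}$ let $\kappa_f=2\asum-\alpha(x,y)-\alpha(y,x)$, and let
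\[
\kappa=\min_f\kappa_f=2\asum-\max_{1\leq i\leq d}(\alpha_i+\alpha_{i+d}).
\]
\end{defin}

Here are the two results that we quote. The first one contains no information on the
time scale of the walk. (Its proof relies on the $0$--$1$ law of \cite{Bouchet}.)

\begin{theoA}[Corollary 1 of \cite{Tournier2}]\label{th:dir}
$\Prob_0$ almost surely, $Y_n/\|Y_n\|\to d_\alpha/\|d_\alpha\|$ and
$Y_n\cdot e_1\to+\infty$.
\end{theoA}

On a directed graph, possibly with multiple edges, we write $\underline e$ and
$\overline e$ for the tail and the head of an edge $e$, and
$\dive\theta(v)=\sum_{\underline e=v}\theta_e-\sum_{\overline e=v}\theta_e$.

\begin{theoA}[Lemma 1 of \cite{Sabot1}]\label{th:rev}
Consider a finite strongly connected directed graph with positive weights $(\alpha_e)$
such that $\dive\alpha=0$. Suppose that the vectors $(\omega_e)_{\underline e=v}$ are
independent and Dirichlet with parameters $(\alpha_e)_{\underline e=v}$. Let $\pi$ be a
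positive invariant measure of $\omega$ and let
$\check\omega_e=\pi(\underline e)\omega_e/\pi(\overline e)$. Then the vectors
$(\check\omega_e)_{\overline e=v}$ are independent and Dirichlet with parameters
$(\alpha_e)_{\overline e=v}$.
\end{theoA}

We also use two elementary properties of a Dirichlet vector $(V_i)$ of parameter
$(a_i)$, see \cite[Section 2]{Overview}. First, $1-V_1$ has the Beta law of parameter
$(\sum_{i\neq 1}a_i,a_1)$ and is independent of $(V_i/(1-V_1))_{i\neq1}$. Second, if
$\xi_i>-a_i$ for all $i$, then
\begin{equation}\label{eq:mom}
\E\Big(\prod_iV_i^{\xi_i}\Big)
=\frac{\Gamma(\sum_ia_i)}{\Gamma(\sum_i(a_i+\xi_i))}
\prod_i\frac{\Gamma(a_i+\xi_i)}{\Gamma(a_i)}<\infty .
\end{equation}

\begin{defin}
For $\kappa\in(0,1)$, $\St$ is the stable subordinator with Laplace transform
$\E(\exp(-\lambda\St_s))=\exp(-s\lambda^\kappa/\cos(\pi\kappa/2))$, and
$\Sinv_t=\inf\{s:\St_s\geq t\}$ is its inverse.
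\end{defin}

The process $\St$ is strictly increasing, so $\Sinv$ is continuous. We can now state the
theorems of \cite{Poudevigne}. We refer to \cite{Whitt} for the topologies $J_1$ and $M_1$.

\begin{theo}\label{th:1}
Assume $d\geq3$, $d_\alpha\neq0$ and $\kappa<1$. There are positive constants
$c_1,c_2,c_3$ such that, in law under $\Prob_0$,
\[
\begin{aligned}
\big(t\mapsto n^{-1/\kappa}\tau_{\lfloor nt\rfloor}\big)&\to c_1\St
&&\text{in the $J_1$ topology,}\\
\big(x\mapsto n^{-1/\kappa}H(nx)\big)&\to c_2\St
&&\text{in the $M_1$ topology,}\\
\big(t\mapsto n^{-\kappa}Y_{\lfloor nt\rfloor}\big)&\to c_3\Sinv d_\alpha
&&\text{in the $J_1$ topology.}
\end{aligned}
\]
\end{theo}

\begin{theo}\label{th:2}
Assume $d\geq3$, $d_\alpha\neq0$ and $\kappa=1$. There are positive constants
$c_1,c_2,c_3$ such that, in $\Prob_0$-probability,
\[
\frac{\tau_n}{n\log n}\to c_1,\qquad \frac{H(n)}{n\log n}\to c_2,\qquad
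\frac{\log n}{n}\,Y_n\to c_3d_\alpha .
\]
\end{theo}

\begin{rmq}
In Theorem \ref{th:1}, $x\mapsto H(nx)$ is identified with its right-continuous
version. The hypothesis $d_\alpha\neq0$ of Theorem \ref{th:2} is implicit in
\cite{Poudevigne}: without it $Y_n\cdot e_1$ oscillates \cite{Bouchet} and there is no
renewal time.
\end{rmq}

\subsection{Sketch of the proof}

The time $T$ between two renewals is the sum, over the undirected edges $f$, of the
number $N_f$ of crossings of $f$. We only need the behaviour of
$\E_0(1-\exp(-\lambda T))$ as $\lambda\to0$.

\subsubsection{The invariant measure is rarely large at many sites}
Let $\pi$ be the invariant measure of the walk in a box with wired boundary. Although
$\pi(x)$ has a heavy tail, the minimum of $\pi$ over sufficiently many sites has a
bounded moment of any prescribed order (Lemma \ref{lem:min}). Following straight rays,
we deduce that the minimum over three connected sites has a moment of order larger than
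$\kappa$ (Lemma \ref{lem:rays}).

\subsubsection{An edge that is crossed many times is exited few times}
It follows that the expected number of edges that are crossed at least $t$ times and
exited at least $m$ times between two renewals is at most $\delta_mt^{-\kappa}$, with
$\delta_m\to0$ (Lemmas \ref{lem:box} and \ref{lem:block}).

\subsubsection{Conclusion}
Inserting back and forths along an edge multiplies the annealed probability of a path
by an explicit factor. This identifies a constant $c$ such that the expected number of
edges with $N_f\geq t$ is asymptotically at most $ct^{-\kappa}$, while
$\Prob_0(T\geq t)$ is asymptotically at least $ct^{-\kappa}$ (Lemma \ref{lem:tail}).
Since $t\mapsto1-\exp(-\lambda t)$ is subadditive, these two bounds determine the Laplace
transform of $T$ near $0$. The theorems then follow from classical results on iid sums.

\section{The proof}

From now on $\kappa\leq1$. The letter $C$ denotes finite positive constants, which may
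change from line to line and depend only on $d$ and $\alpha$ (and on $p$ in Lemma
\ref{lem:min}).

\subsection{The walk between renewal times}\label{sec:blocks}

In this section we recall the renewal structure, in the explicit form that we need.

\begin{defin}
A block is a finite nearest-neighbour path that starts at $0$, ends at a level
$k\geq 1$, and stays between the levels $0$ and $k$, these two levels being the only ones
that it visits exactly once.
\end{defin}

\begin{lem}\label{lem:renewal}
The probability $q=\Prob_0(\tau_1=0)$ is positive and the $\tau_i$ are almost surely
finite. The paths $W_i=(Y_{\tau_i+n}-Y_{\tau_i})_{0\leq n\leq\tau_{i+1}-\tau_i}$,
$i\geq1$, are iid blocks, and $\Prob_0(W_i=w)=\E(\omega_w)$ for every block $w$.
Moreover, almost surely,
\begin{equation}\label{eq:lln}
\frac{Y_{\tau_n}\cdot e_1}{n}\to\frac1q\qquad\text{and}\qquad
\frac{Y_n}{\overline Y_n}\to\frac{d_\alpha}{d_\alpha\cdot e_1}.
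\end{equation}
\end{lem}

\begin{proof}
By Theorem \ref{th:dir} the walk has a last visit to level $0$. The quenched Markov
property and translation invariance then give $q>0$. For an integer $k\geq 0$, the path up
to time $H(k)$ only uses the environment below level $k$. Given this path, $H(k)$ is
therefore a renewal time with probability $q$. So for $k\geq j$, the conditional
probability that there is a renewal at a level $\geq j$ is at least $q$. Letting
$k\to\infty$, L\'evy's $0$--$1$ law shows that this event is almost sure. Hence all the
$\tau_i$ are finite.

The renewal times are the visits to those non-negative levels that are visited exactly
once, so the $W_i$ are blocks. Let $\sigma$ be a possible value of
$(Y_0,\dots,Y_{\tau_1})$ and let $w^1,\dots,w^n$ be blocks. The event that the initial
piece is $\sigma$ and that $W_i=w^i$ for $i\leq n$ occurs when the walk follows the
concatenation of these paths and then stays strictly above the level it has reached. These
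pieces use the environment at disjoint sets of levels, so the probability of the event is
$q\,\E(\omega_\sigma)\prod_{i\leq n}\E(\omega_{w^i})$. Summing over $\sigma$, and using
the case $n=0$, we get the law of $(W_i)$.

By the law of large numbers, $Y_{\tau_n}\cdot e_1/n$ tends to a constant
$v\in[1,\infty]$. The proportion of renewal levels among $0,\dots,k$ thus tends to $1/v$.
Its expectation is $q$, so $v=1/q$. Finally, for $\tau_i\leq n\leq\tau_{i+1}$, both
$Y_n\cdot e_1$ and $\overline Y_n$ lie between $Y_{\tau_i}\cdot e_1$ and
$Y_{\tau_{i+1}}\cdot e_1$. Their ratio tends to $1$, and Theorem \ref{th:dir} gives the
second limit.
\end{proof}

We write $W=W_1$, and $T=\tau_2-\tau_1$ for its number of steps.

\subsection{The invariant measure in a box}

Let $\Lambda\subset\Z^d$ be a finite box. Keep the directed edges that have at least one
end in $\Lambda$, with their weights, and identify all the vertices outside $\Lambda$ to a
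single vertex $\partial$. This graph satisfies $\dive\alpha=0$. The total weight
$\alpha_v$ leaving a vertex $v$ equals $\asum$ for $v\in\Lambda$, and
$\alpha_\partial\geq\asum$. We keep the environment $\omega$ in $\Lambda$ and complete it
with an independent Dirichlet vector on the edges leaving $\partial$.

Let $\mu$ be $\alpha_\partial$ times the quenched law of the walk started at $\partial$
and stopped when it returns to $\partial$. Let $\pi$ be the invariant measure normalized
by $\pi(\partial)=\alpha_\partial$. For $x\in\Lambda$, $\pi(x)$ is the integral under
$\mu$ of the number of visits to $x$. For $B\subset\Lambda$ we set
\[
\pi_*(B)=\min_{z\in B}\pi(z).
\]

\begin{lem}\label{lem:min}
For every $p\geq1$ there are an integer $R$ and a constant $C$ such that
$\E(\pi_*(B)^p)\leq C$ for every box $\Lambda$ and every $B\subset\Lambda$ with $R$
elements.
\end{lem}

\begin{proof}
The simple random walk on $\Z^d$ is transient, so there is a function $\theta^0\geq0$ on
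the directed edges of $\Z^d$ with $\dive\theta^0=1_{\{0\}}$ and $\|\theta^0\|_2<\infty$
(see \cite[Chapter 2]{LP}). Let
\[
\theta_e=\frac pR\sum_{z\in B}\theta^0_{e-z}.
\]
Then $\|\theta\|_2\leq p\|\theta^0\|_2$. Since the edges $e-z$ are distinct, the
Cauchy--Schwarz inequality gives $\theta_e\leq p\|\theta^0\|_2/\sqrt R$. We fix $R$ so that
this is at most $\amin/4$.

Restrict $\theta$ to the edges of our finite graph. Its divergence is $(p/R)1_B$ in
$\Lambda$, and hence $-p$ at $\partial$. Therefore
\[
\Big(\frac{\pi_*(B)}{\alpha_\partial}\Big)^p\leq\prod_v\pi(v)^{\dive\theta(v)}
=\prod_e\Big(\frac{\check\omega_e}{\omega_e}\Big)^{\theta_e}.
\]
Let $\theta^{\mathrm{in}}_v$ and $\theta^{\mathrm{out}}_v$ be the sums of $\theta$ over the
edges entering and leaving $v$. By the Cauchy--Schwarz inequality, Theorem \ref{th:rev}
and \eqref{eq:mom},
\[
\begin{aligned}
\alpha_\partial^{-2p}\,\E(\pi_*(B)^p)^2
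&\leq\E\Big(\prod_e\check\omega_e^{2\theta_e}\Big)\E\Big(\prod_e\omega_e^{-2\theta_e}\Big)\\
&=\prod_e\frac{\Gamma(\alpha_e+2\theta_e)\Gamma(\alpha_e-2\theta_e)}{\Gamma(\alpha_e)^2}
\prod_v\frac{\Gamma(\alpha_v)^2}
{\Gamma(\alpha_v+2\theta_v^{\mathrm{in}})\Gamma(\alpha_v-2\theta_v^{\mathrm{out}})}.
\end{aligned}
\]
The second derivative of $\log\Gamma$ is bounded on $[\amin/2,\infty)$, so the product over
the edges is at most $\exp(C\|\theta\|_2^2)\leq C$. Let $\psi=(\log\Gamma)'$. By convexity,
$\log\Gamma(a+u)\geq\log\Gamma(a)+u\psi(a)$, so the product over the vertices is at most
\[
\exp\Big(2\sum_v\psi(\alpha_v)\dive\theta(v)\Big)
=\exp\big(2p\psi(\asum)-2p\psi(\alpha_\partial)\big)\leq C\alpha_\partial^{-2p}.
\]
In the last step we used $\psi(a)\geq\log a-1/a$ and $\alpha_\partial\geq\asum$.
\end{proof}

We now fix
\[
s=\kappa+\frac{\amin}{2},\qquad p\in(1,\infty)\text{ such that }\frac1p+\frac\kappa s=1,
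\]
and the integer $R$ given by Lemma \ref{lem:min}. An undirected edge $f=\{x,y\}$ is
\emph{deep} if all the vertices at graph distance at most $R+1$ from $f$ are in $\Lambda$.
In that case, let $Z$ be the sum of $\pi_*(B)$ over all sets $B$ made of $R$ such vertices.
By Lemma \ref{lem:min}, $\E(Z^p)\leq C$. We also set
\[
h=\mu(\text{the walk visits $x$ or $y$}),\qquad \varepsilon_x=1-\omega(x,y),\qquad
\varepsilon_y=1-\omega(y,x),\qquad r=\varepsilon_x+\varepsilon_y .
\]

\begin{lem}\label{lem:rays}
For a deep edge $f$ we have
\[
h\leq Z\qquad\text{and}\qquad r\,\pi_*(f)\leq Z\,\Xi_f,
\]
where $\E(\Xi_f^s)<\infty$. Here $\Xi_f$ is a function of the environment around $f$ that
does not depend on $\Lambda$ and is covariant under translations.
\end{lem}

\begin{proof}
After hitting $f$, the walk visits $R$ distinct vertices within distance $R$ of $f$ before
it reaches $\partial$. By Markov's inequality, the $\mu$-measure of the event that every
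point of a set $B$ is visited is at most $\pi_*(B)$. Summing over $B$ gives $h\leq Z$.

By invariance, $\pi(z)\omega(z,z')\leq\pi(z')$ for neighbours $z,z'\in\Lambda$. Now $r$ is
the sum of the $4d-2$ transition probabilities that lead out of $f$, and $r\leq2$. Adding to
$f$ the endpoint of the most likely of these transitions, we get a connected set
$K\supset f$ of three vertices such that
\[
r\,\pi_*(f)\leq4d\,\pi_*(K).
\]

Fix a connected set $K\supset f$ of three vertices. For every $i\leq2d$ and every line of
direction $e_i$ that meets $K$, let $\rho$ be the straight path with $R$ vertices and steps
$e_i$ that starts from the last point of $K$ on this line. All its edges have weight
$\alpha_\rho:=\alpha_i$, and no directed edge belongs to two of these rays. Let
$\kappa(K)=\sum_\rho\alpha_\rho$. The lines that meet $f$ contribute exactly $\kappa_f$ to
this sum. In a direction orthogonal to $K$, there is a line that meets $K$ but not $f$.
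Hence
\[
\kappa(K)\geq\kappa_f+\amin>s.
\]
For each ray we have $\pi_*(K)\,\omega_\rho\leq\pi_*(\rho)\leq Z$. Taking a weighted
geometric mean of these inequalities, we get
\[
\pi_*(K)\leq Z\prod_\rho\omega_\rho^{-\alpha_\rho/\kappa(K)} .
\]
In the $s$-th power of this product, each $\omega_e$ has an exponent larger than
$-\alpha_e$. By \eqref{eq:mom}, the product is in $L^s$. We take for $\Xi_f$ the sum of these
products over the finitely many choices of $K$, multiplied by $4d$.
\end{proof}

\subsection{Number of crossings and exits of an edge}

This section contains the main estimate. We prove it in a box, and then transfer it to a
block.

\begin{defin}
Given a path and an undirected edge $f=\{x,y\}$, $N_f$ is the number of steps along $f$,
in either direction. An exit from $f$ is a step from $x$ or $y$ to a vertex outside $f$,
and $U_f$ is the number of exits from $f$.
\end{defin}

\begin{lem}\label{lem:box}
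There are finite numbers $(\delta'_m)_{m\geq0}$ with $\delta'_m\to0$ such that, for every
box $\Lambda$, every deep edge $f$, every $t\geq1$ and every $m\geq0$,
\[
\E\big(\mu(N_f\geq t,\ U_f\geq m)\big)\leq\delta'_m\,t^{-\kappa}.
\]
\end{lem}

\begin{proof}
Let $f=\{x,y\}$. Let $\beta_x$ be the quenched probability that the walk started at $x$,
and conditioned on its first step being an exit from $f$, reaches $\partial$ without
returning to $f$. Define $\beta_y$ in the same way, and set
\[
\beta=\min(\beta_x,\beta_y),\qquad u=\frac{\varepsilon_x}{r},\qquad
b(u)=u\beta_x+(1-u)\beta_y,
\]
so that $\varepsilon_x\beta_x+\varepsilon_y\beta_y=rb(u)$.

\emph{Step 1: a quenched bound.} Given the past, each visit to $x$ is the last one with
probability at least $\varepsilon_x\beta_x$, and similarly for $y$. Each exit from $f$ is
the last one with probability at least $\beta$. If $N_f\geq t$, then both $x$ and $y$ are
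visited at least $t/2$ times. By the Markov property at the hitting time of $f$, the
quantity $\mu(N_f\geq t,U_f\geq m)/h$ is therefore bounded by each of
\[
\exp(1-t\varepsilon_x\beta_x/2),\qquad\exp(1-t\varepsilon_y\beta_y/2),\qquad
\exp(1-m\beta).
\]
Their geometric mean gives
\begin{equation}\label{eq:quenched}
\mu(N_f\geq t,\ U_f\geq m)\leq3h\exp(-m\beta/3)\exp(-t\,rb(u)/6).
\end{equation}

\emph{Step 2: integration over $r$.} Let $\mathcal F$ be generated by the transition
probabilities at the vertices other than $x$ and $y$, together with
$(\omega(x,z)/\varepsilon_x)_{z\neq y}$ and $(\omega(y,z)/\varepsilon_y)_{z\neq x}$. Then
$h,\beta_x,\beta_y$ are $\mathcal F$-measurable, and $\varepsilon_x,\varepsilon_y$ are
independent Beta variables, independent of $\mathcal F$. On $(0,1/2]\times(0,1)$, the density
of $(r,u)$ lies between two positive multiples of
\[
r^{\kappa_f-1}g(u),\qquad\text{where }
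g(u)=u^{\asum-\alpha(x,y)-1}(1-u)^{\asum-\alpha(y,x)-1}.
\]
The last factor in \eqref{eq:quenched} is the product of a decreasing function of
$\varepsilon_x$ and a decreasing function of $\varepsilon_y$. Its mean can only increase if we
condition on $\{\varepsilon_x\leq1/4,\ \varepsilon_y\leq1/4\}$, an event of positive
probability on which $r\leq1/2$. Using also $\kappa_f\geq\kappa$, we get
\[
\begin{aligned}
\E\big(\exp(-t\,rb(u)/6)\,\big|\,\mathcal F\big)
&\leq C\int_0^1\int_0^{1/2}\exp(-t\,rb(u)/6)\,r^{\kappa-1}\dd r\;g(u)\dd u\\
&\leq Ct^{-\kappa}\int_0^1b(u)^{-\kappa}g(u)\dd u
\leq Ct^{-\kappa}\,\E\big(b(u)^{-\kappa}1_{r\leq1/2}\,\big|\,\mathcal F\big).
\end{aligned}
\]
Together with \eqref{eq:quenched}, this yields
\begin{equation}\label{eq:annealed}
\E\big(\mu(N_f\geq t,\ U_f\geq m)\big)
\leq Ct^{-\kappa}\,\E\big(h\,b(u)^{-\kappa}1_{r\leq1/2}\exp(-m\beta/3)\big).
\end{equation}

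\emph{Step 3: the last exit.} If $r\leq1/2$, then $\omega(x,y)$ and $\omega(y,x)$ are at
least $1/2$, so $\pi(x)$ and $\pi(y)$ are at most $2\pi_*(f)$. Decomposing according to the
last visit to $f$, we get
\[
h=\pi(x)\varepsilon_x\beta_x+\pi(y)\varepsilon_y\beta_y\leq2\pi_*(f)\,rb(u).
\]
Since $\kappa\leq1$, Lemma \ref{lem:rays} shows that on this event
\[
h\,b(u)^{-\kappa}=h^{1-\kappa}\big(h/b(u)\big)^\kappa\leq2Z\,\Xi_f^\kappa .
\]

Let $\beta_f^\infty$ be defined like $\beta$, but with the probabilities of never returning
to $f$ in $\Z^d$. Then $\beta\geq\beta_f^\infty$. By Theorem \ref{th:dir}, in almost every
environment there is a vertex from which the walk avoids $f$ forever with positive
probability. As $\Z^d\setminus f$ is connected and all transition probabilities are
positive, $\beta^\infty_f>0$ almost surely. By H\"older's inequality, the expectation on the
right of \eqref{eq:annealed} is at most
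\[
2\,\E(Z^p)^{1/p}\;
\E\Big(\Xi_f^s\exp\Big(-\frac{ms}{3\kappa}\beta_f^\infty\Big)\Big)^{\kappa/s}.
\]
The first expectation is bounded by $C$. The second one depends only on $m$ and on the
direction of $f$. It is finite, and it tends to $0$ as $m\to\infty$ by dominated convergence.
\end{proof}

\begin{lem}\label{lem:block}
There are finite numbers $(\delta_m)_{m\geq0}$ with $\delta_m\to0$ such that, for all
$t\geq1$ and $m\geq0$,
\[
\E_0\big(\#\{f:N_f(W)\geq t,\ U_f(W)\geq m\}\big)\leq\delta_m\,t^{-\kappa}.
\]
\end{lem}

\begin{proof}
Fix $t$ and $m$, and let $X_i=\#\{f:N_f(W_i)\geq t,\ U_f(W_i)\geq m\}$. By \eqref{eq:lln}
there is a deterministic integer $L$ such that the events
\[
G_n=\Big\{\tau_1=0,\ \max_{k\leq\tau_{n+1}}\|Y_k\|_\infty\leq Ln\Big\}
\]
satisfy $1_{G_n}\to1_{\tau_1=0}$ almost surely. Take $n>R$ and
$\Lambda=([0,3Ln]\times[-3Ln,3Ln]^{d-1})\cap\Z^d$.

Let $z$ be a vertex of $\{0\}\times[-Ln,Ln]^{d-1}$. Under the averaged measure
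$\E(\mu(\cdot))$, the excursions that begin with the edge from $\partial$ to $z$ have mass
$\alpha_1$, and they continue like the annealed walk $z+Y$ until it leaves $\Lambda$. On
$G_n$, the path $z+Y$ stays in $\Lambda$ up to time $\tau_{n+1}$, and its blocks of index
$R+2,\dots,n$ cross only deep edges. Different blocks cross different edges. Summing Lemma
\ref{lem:box} over the at most $Cn^d$ deep edges, we obtain
\[
\alpha_1(2Ln)^{d-1}\,\E_0\Big(1_{G_n}\sum_{i=R+2}^nX_i\Big)
\leq\sum_{f\text{ deep}}\E\big(\mu(N_f\geq t,\ U_f\geq m)\big)
\leq Cn^d\delta_m't^{-\kappa}.
\]
Divide by $n^d$ and let $n\to\infty$. The law of large numbers for non-negative variables
and Fatou's lemma give $q\,\E_0(X_1)\leq C\delta'_mt^{-\kappa}$.
\end{proof}

\subsection{The time between two renewals}\label{sec:tail}

We now turn the previous bound into an equivalent. For $t>0$ let
\[
\nu(t)=\E_0\big(\#\{f:N_f(W)\geq t\}\big).
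\]
By Lemma \ref{lem:block} with $m=0$, we have $\nu(t)\leq\delta_0\min(1,t^{-\kappa})$.

\begin{defin}
A run at $f$ is a maximal sequence of consecutive steps along $f$. It is long if it has at
least $3$ steps. A pair $(w,f)$ is reduced if $w$ is a block with at least one long run at
$f$, and all its long runs at $f$ have $3$ or $4$ steps.
\end{defin}

A long run visits both ends of $f$ at least twice. Adding two steps to it, or removing two
steps while keeping it long, changes neither the set of visited levels nor the set of
levels visited exactly once. These operations therefore turn blocks into blocks. They also
preserve $U_f$, and $N_{f'}$ for $f'\neq f$. Thus a block with a long run at $f$ is obtained
from a unique reduced pair $(w,f)$ by inserting back and forths in the long runs at $f$. We
say that it \emph{reduces to $(w,f)$}.

\begin{lem}\label{lem:tail}
There is a constant $c\in(0,\infty)$ such that
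\[
\limsup_{t\to\infty}t^\kappa\nu(t)\leq c\leq\liminf_{t\to\infty}t^\kappa\,\Prob_0(T\geq t).
\]
\end{lem}

\begin{proof}
\emph{Step 1: one reduced pair.} Let $(w,f)$ be reduced, with $f=\{x,y\}$, and let
$\ell\geq1$ be the number of long runs at $f$. The last vertex of $w$ is visited only once,
so it is not in $f$, and every run at $f$ is followed by an exit from $f$. Hence
\begin{equation}\label{eq:runs}
\ell\leq U_f(w)\qquad\text{and}\qquad N_f(w)\leq4U_f(w).
\end{equation}
Let $n_x$ be the number of steps of $w$ from $x$, and $n_{xy}$ the number of steps from $x$
to $y$. Define $n_y$ and $n_{yx}$ likewise, so that $n_x+n_y-n_{xy}-n_{yx}=U_f(w)$.

There are $\binom{k+\ell-1}{\ell-1}$ ways to insert $k$ back and forths in the long runs.
By Lemma \ref{lem:renewal}, each of the resulting blocks has probability
$\E(\omega_w\,\omega(x,y)^k\omega(y,x)^k)$. Write $(a)_k=\Gamma(a+k)/\Gamma(a)$. By
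\eqref{eq:mom}, the event
\[
A_{w,f}(t)=\{W\text{ reduces to }(w,f)\text{ and }N_f(W)\geq t\}
\]
has probability $\E(\omega_w)F_{w,f}(t)$, where
\[
F_{w,f}(t)=\sum_{k\geq0\,:\,N_f(w)+2k\geq t}\binom{k+\ell-1}{\ell-1}
\frac{(\alpha(x,y)+n_{xy})_k}{(\asum+n_x)_k}\,\frac{(\alpha(y,x)+n_{yx})_k}{(\asum+n_y)_k}.
\]
Since $\Gamma(a+k)/\Gamma(a'+k)\sim k^{a-a'}$, the $k$-th term is equivalent to a positive
multiple of $k^{-1-\gamma}$, where
\[
\gamma=\kappa_f+U_f(w)-\ell\geq\kappa .
\]
So $t^\kappa F_{w,f}(t)$ is bounded on $[1,\infty)$ and has a finite limit $c_{w,f}$, which
is positive exactly when $\gamma=\kappa$. We define
\begin{equation}\label{eq:c}
c=\sum_{(w,f)\text{ reduced}}\E(\omega_w)\,c_{w,f}.
\end{equation}
To see that $c>0$, take $j\leq d$ that maximizes $\alpha_j+\alpha_{j+d}$. The block
$(0,e_1,e_1+e_j,e_1,e_1+e_j,2e_1+e_j)$ and the edge $f=\{e_1,e_1+e_j\}$ form a reduced pair
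with $\kappa_f=\kappa$ and $U_f=\ell=1$.

\emph{Step 2: the upper bound.} Fix $m\geq1$. An edge with $U_f<m$ and no long run has at
most $m$ runs, so it is crossed at most $2m$ times. For $t>2m$ we thus have
\[
t^\kappa\,\E_0\big(\#\{f:N_f(W)\geq t,\ U_f(W)<m\}\big)
=\sum_{\substack{(w,f)\text{ reduced}\\U_f(w)<m}}\E(\omega_w)\,t^\kappa F_{w,f}(t).
\]
By \eqref{eq:runs}, the integers $\ell,n_x,n_y,n_{xy},n_{yx}$ are at most $5m$ in this sum,
so it involves only finitely many different functions $F_{w,f}$. Moreover, the sum of
$\E(\omega_w)$ over all reduced pairs is at most $\nu(1)<\infty$. By dominated convergence,
the right-hand side tends to the part of the series \eqref{eq:c} where $U_f(w)<m$.

The left-hand side is at most $\delta_0$ for every $m$, so $c\leq\delta_0<\infty$. Applying
Lemma \ref{lem:block} to the edges with $U_f(W)\geq m$, we get
$\limsup t^\kappa\nu(t)\leq c+\delta_m$. It remains to let $m\to\infty$.

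\emph{Step 3: the lower bound.} Take a finite family of reduced pairs, and $t$ larger than
the lengths of all their blocks. On $A_{w,f}(t)$, the edge $f$ is the only one that $W$ crosses
at least $t$ times. So $W$ determines $f$, and then $w$. The events $A_{w,f}(t)$ of the family
are therefore disjoint, and each of them implies $T\geq t$. Hence
$\liminf t^\kappa\Prob_0(T\geq t)$ is at least any finite partial sum of \eqref{eq:c}.
\end{proof}

\begin{lem}\label{lem:laplace}
As $\lambda\downarrow0$,
\[
\E_0\big(1-\exp(-\lambda T)\big)\sim
\begin{cases}
c\,\Gamma(1-\kappa)\lambda^\kappa&\text{if }\kappa<1,\\
c\,\lambda\log(1/\lambda)&\text{if }\kappa=1.
\end{cases}
\]
\end{lem}

\begin{proof}
We have $T=\sum_fN_f(W)$, and $t\mapsto1-\exp(-\lambda t)$ is subadditive. Therefore
\[
\begin{aligned}
\int_0^\infty\lambda\exp(-\lambda t)\,\Prob_0(T\geq t)\dd t
&=\E_0\big(1-\exp(-\lambda T)\big)\\
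&\leq\E_0\Big(\sum_f\big(1-\exp(-\lambda N_f(W))\big)\Big)
=\int_0^\infty\lambda\exp(-\lambda t)\,\nu(t)\dd t .
\end{aligned}
\]
A bounded interval contributes $O(\lambda)$ to both integrals. The integral
$\int_1^\infty\lambda\exp(-\lambda t)t^{-\kappa}\dd t$ is equivalent to
$\Gamma(1-\kappa)\lambda^\kappa$ if $\kappa<1$, and to $\lambda\log(1/\lambda)$ if
$\kappa=1$. We conclude by Lemma \ref{lem:tail}.
\end{proof}

\subsection{Proof of the theorems}

In this section the parameter $n$ may go to infinity along the reals. Let
$a_n=n^{1/\kappa}$ and $c'=c\,\Gamma(1-\kappa)$ if $\kappa<1$, and let $a_n=n\log n$ and
$c'=c$ if $\kappa=1$. Let $T_i=\tau_{i+1}-\tau_i$ for $i\geq1$, and let $T_0$ be an
independent copy of $T$. By Lemma \ref{lem:laplace}, for all $t,\lambda>0$,
\begin{equation}\label{eq:sum}
\E_0\Big(\exp\Big(-\frac\lambda{a_n}\sum_{i=0}^{\lfloor nt\rfloor-1}T_i\Big)\Big)
=\E_0\big(\exp(-\lambda T/a_n)\big)^{\lfloor nt\rfloor}\to\exp(-c't\lambda^\kappa).
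\end{equation}
The sum in \eqref{eq:sum} differs from $\tau_{\lfloor nt\rfloor}$ by at most $|\tau_1-T_0|$,
which is negligible uniformly in $t$. Furthermore, by \eqref{eq:lln}, if $x>0$ and
$0<\eta<qx$, then almost surely for $n$ large enough,
\begin{equation}\label{eq:sandwich}
\tau_{\lfloor n(qx-\eta)\rfloor}\leq H(nx)\leq H(nx+1)\leq\tau_{\lfloor n(qx+\eta)\rfloor}.
\end{equation}
In both theorems we will find
\[
c_2=c_1q^{1/\kappa}\qquad\text{and}\qquad c_3=\frac{c_2^{-\kappa}}{d_\alpha\cdot e_1}.
\]

\begin{proof}[Proof of Theorem \ref{th:1}]
The limit in \eqref{eq:sum} is the Laplace transform of $c_1\St_t$, where
$c_1^\kappa=c'\cos(\pi\kappa/2)$. The first statement follows from Proposition
\ref{prop:sko}.

After division by $a_n$, the difference between the extreme terms of \eqref{eq:sandwich}
converges in law to $c_1\St_{2\eta}$, which tends to $0$ with $\eta$. So
$(H(nx)-\tau_{\lfloor nqx\rfloor})/a_n\to0$ in probability, and the same holds for the
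right-continuous version of $H$. The finite-dimensional laws of $x\mapsto H(nx)/a_n$
therefore converge to those of $x\mapsto c_1\St_{qx}$, which has the law of $c_2\St$.
Proposition \ref{prop:mono} gives the second statement.

For positive numbers $t_1,\dots,t_k$ and $x_1,\dots,x_k$ we now have
\[
\begin{aligned}
\Prob_0\big(\forall i,\ n^{-\kappa}\overline Y_{\lfloor nt_i\rfloor}\geq x_i\big)
&=\Prob_0\big(\forall i,\ H(n^\kappa x_i)\leq nt_i\big)\\
&\to\Prob\big(\forall i,\ c_2\St_{x_i}\leq t_i\big)
=\Prob\big(\forall i,\ \Sinv_{t_i/c_2}\geq x_i\big).
\end{aligned}
\]
The process $t\mapsto\Sinv_{t/c_2}$ is continuous and has the law of $c_2^{-\kappa}\Sinv$. By
Proposition \ref{prop:mono}, $t\mapsto n^{-\kappa}\overline Y_{\lfloor nt\rfloor}$ converges to
it in the $J_1$ topology. By \eqref{eq:lln}, for every $A>0$, almost surely,
\[
\max_{k\leq nA}\Big\|Y_k-\overline Y_k\frac{d_\alpha}{d_\alpha\cdot e_1}\Big\|
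=o\big(\overline Y_{\lfloor nA\rfloor}\big).
\]
After division by $n^\kappa$ this error tends to $0$ in probability, which proves the third
statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
The limit in \eqref{eq:sum} is now the Laplace transform of the constant $ct$. Hence
$\tau_{\lfloor nt\rfloor}/(n\log n)\to ct$ in probability, and the first statement holds
with $c_1=c$. The second one follows from \eqref{eq:sandwich} with $x=1$, by letting
$\eta\to0$. It implies that $H(xn/\log n)/n\to c_2x$ in probability for every $x>0$. So
\[
\Prob_0\big(\overline Y_n\geq xn/\log n\big)=\Prob_0\big(H(xn/\log n)\leq n\big)
\]
tends to $1$ if $x<1/c_2$, and to $0$ if $x>1/c_2$. This means that
$\overline Y_n\log(n)/n\to1/c_2$ in probability, and \eqref{eq:lln} gives the third statement.
\end{proof}

\section{Annex}

We record the two classical facts on weak convergence that were used above.

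\begin{prop}[Skorokhod, see Theorem 16.14 of \cite{Kallenberg}]\label{prop:sko}
For each $n$ let $(S^n_k)_{k\geq0}$ be a random walk with iid increments started at $0$, and
let $X$ be a L\'evy process. If $S^n_n\to X_1$ in law, then
$(t\mapsto S^n_{\lfloor nt\rfloor})\to X$ in law in the $J_1$ topology.
\end{prop}

\begin{prop}\label{prop:mono}
Let $X^n$ and $X$ be non-decreasing c\`adl\`ag processes on $[0,\infty)$, with $X$ continuous
in probability. If the finite-dimensional laws of $X^n$ converge to those of $X$, then
$X^n\to X$ in law in the $M_1$ topology. If $X$ has continuous paths, the convergence also
holds in the $J_1$ topology.
\end{prop}

\begin{proof}
We apply the tightness criterion of \cite[Theorem 12.12.3]{Whitt} on an interval $[0,A]$.
The $M_1$ oscillation of a monotone function vanishes. Its supremum norm and its oscillations
near the two endpoints are controlled by its values at $0$, $\eta$, $A-\eta$ and $A$. The
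criterion thus follows from the convergence of the finite-dimensional laws and the continuity
in probability of $X$, and these laws also identify the limit. Finally, $M_1$ convergence to
a continuous function is locally uniform \cite[Chapter 12]{Whitt}, so it implies $J_1$
convergence.
\end{proof}

\end{document}
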